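# Exact Theory of Anchor-Size Effects on Pinned Scroll Waves and Reassessment of Filament Rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scroll rings pinned to inert spheres settle into convex polygons whose sides bulge more for smaller spheres. We derive, from the reaction-diffusion equations, exact boundary conditions for a filament that ends on a sphere of any radius. We then solve the kinematic balance of tension and repulsion without a small-angle approximation, for every regular polygon and a general decaying repulsion. Under an explicit, sharp condition, the stationary filament is unique, it attracts a large class of initial shapes, and its bulge decreases strictly with the anchor radius. The solution persists for small filament rigidity and replaces the earlier hyperbolic cosine law. The rigidity measured with that law, $(1.0\pm0.7)\times10^{-6}$ cm$^4$/s, cannot be distinguished from a geometric artifact. Circular arcs of the reported dimensions yield $(1.2\pm0.6)\times10^{-6}$ cm$^4$/s.

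## INTRODUCTION

Rotating waves are among the most common patterns in media that are kept away from equilibrium [1]. They organize chemical reactions such as the Belousov-Zhabotinsky (BZ) system and underlie dangerous arrhythmias of the heart [2]. In three dimensions they are known as scroll waves, and their rotation axis is a curve called the filament.

A weakly bent filament moves according to

$$\partial_t\mathbf r=(\alpha\hat{\mathbf N}+\beta\hat{\mathbf B})\kappa ,\tag{1}$$

where $\kappa$ is its curvature and $\hat{\mathbf N}$, $\hat{\mathbf B}$ are its normal and binormal [3,4]. A positive tension $\alpha$ makes free loops collapse. At higher order one finds a fourth-derivative term whose coefficient $\epsilon$ is the filament rigidity [5,6]. Dierckx et al. showed that $\epsilon$ vanishes if all species diffuse equally fast [5].

Inert obstacles can prevent the collapse [7–9]. Jiménez and Steinbock produced polygonal loops on several beads [8] and lens-shaped loops on two beads [10]. They explained the latter by a balance of tension and short-range filament repulsion, an interaction also seen in simulations [11]. We adopt this balance from their work.

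Nakouzi, Jiménez, Biktashev, and Steinbock [12] discovered that loops on three beads bulge more strongly when the beads are smaller. They fitted the sides with a hyperbolic cosine, interpreted its decay constant as $q=\sqrt{\alpha/\epsilon}$, and obtained the only experimental value of $\epsilon$ known to us. They also proposed a small-angle formula for the size of the bulge. The boundary conditions at the beads had to be assumed, and their determination was left as an open problem.

In this Article, we derive boundary conditions at the beads and give an exact solution of the shape problem. Within the kinematic model, we prove the anchor-size effect as well as the uniqueness and stability of the stationary state. We also show that the fits of Ref. [12] do not isolate the rigidity.

## MODEL AND METHODS

We consider $N\ge3$ impermeable spheres of radius $R$ at the corners of a regular polygon of side $\Delta>2R$. The filament is planar ($\beta=0$) and shares the symmetry of the polygon. It is therefore enough to follow half of one side.

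The origin is a bead center, and the $x$ axis bisects the corner. The side of the polygon makes the angle $\psi=\pi/2-\pi/N$ with this axis, so $\psi=30^\circ$ for a triangle. Coordinates along and across the side are

$$X=x\cos\psi+y\sin\psi,\qquad Y=-x\sin\psi+y\cos\psi .$$

The half segment lies in $y>0$. Its arclength $s$ runs from $0$ at the bead to $L$ at the midline $X=\Delta/2$. We write $\phi$ for the angle between the tangent and the $x$ axis, $\Phi=\phi-\psi$ for the angle to the side, and $k=-\phi'$ for the curvature. Subscripts $0$ and $m$ refer to the bead and the midpoint. The bulge is $h=Y(L)$. For a triangle, the distance measured in Ref. [12] is $d_{ss}=\sqrt3\Delta/2+h$.

The outward normal velocity is

$$v=-\alpha k+\epsilon k''+F(y)\cos\phi ,\qquad \alpha>0.\tag{2}$$

This is the model of the Supplemental Material of Ref. [12], with the cubic curvature term omitted as it is there. The last term is the repulsion by the mirror-image segment on the same bead. Ref. [12] takes $F=Ae^{-py}$. We allow any smooth, positive, nonincreasing $F$ for which

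$$W(y)=\frac1\alpha\int_y^\infty F(y')\,dy'$$

is finite for $y>0$. Symmetry at the midpoint requires $\phi_m=\psi$ and, if $\epsilon>0$, also $k'(L)=0$.

All proofs are given in the Supplemental Material below. We report no new experiments or simulations. The numerical values are elementary evaluations of data published in Ref. [12].

## RESULTS

We begin at the level of the concentration fields. Let two of the species, $\mathbf u=(u_1,u_2)$, obey $\partial_t\mathbf u=D\nabla^2\mathbf u+\mathbf g$, where $D$ is an invertible matrix and $\mathbf g$ contains the reaction rates. All species satisfy no-flux conditions on the sphere. Define the filament as the line $\mathbf u=\mathbf u_*$, on which the two gradients are assumed independent. This line is known to meet the surface at a right angle [13]. We find that its curvature vector $\boldsymbol\kappa$ obeys a second exact condition there,

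$$R\,(\partial_s\boldsymbol\kappa)_\perp+\boldsymbol\kappa=2J^{-1}D^{-1}(J\mathbf V+\mathbf g).\tag{3}$$

Here $\mathbf V$ is the velocity of the end point and $J$ is the $2\times2$ matrix of derivatives of $\mathbf u$ along the surface. Equation (3) holds for arbitrary kinetics and any $R$.

In two-variable oscillatory media, the natural choice of $\mathbf u_*$ is the unstable steady state, so that $\mathbf g=0$ on the filament. If the end is at rest, Eq. (3) then becomes

$$k'(0)=\mu k(0),\qquad \mu=-1/R .\tag{4}$$

For equal diffusion coefficients, the vector form of Eq. (4) also holds for the period average of any time-periodic wave. If instead the end moves by pure curvature flow, $\mathbf V=D\boldsymbol\kappa$, we recover the relation $\mu=+1/R$ known for that flow [14]. For other kinetics the right side of Eq. (3) need not vanish. We therefore keep $\mu$ general unless stated otherwise.

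These conditions restrict what rigidity can do. Without repulsion, the stationary curvature is $k=k_m\cosh q(L-s)$. This is nonzero only in the exceptional case $\mu=-q\tanh qL$, so rigidity alone generically leaves the filament straight. Furthermore, if Eq. (2) is valid up to the surface with $\mu=-1/R$, a curved, convex, stationary filament can exist only if

$$\epsilon<\alpha R^2 .\tag{5}$$

This bound is independent of the form of the repulsion. With $\alpha=1.4\times10^{-5}$ cm$^2$/s and $R=0.75$ mm [12], it gives $\epsilon<8\times10^{-8}$ cm$^4$/s. The bound is conditional on the two assumptions just named, and none of our other results uses it.

Ref. [12] instead assumes $k(0)=k'(0)=0$. As shown in the Supplemental Material, these conditions admit no symmetric solution. The formula for $d_{ss}$ obtained from them, Eq. (7) of that paper, is thus not a solution of the model. With the fitted parameters, it also reverses the anchor-size effect for large $\Delta$.

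We now solve Eq. (2) for $\epsilon=0$, which is the correct value in the equal-diffusion limit adopted in Ref. [12]. Only the right-angle conditions are then needed. Every stationary filament is strictly convex and obeys

$$e^{W(y)}\cos\phi=\text{const}.\tag{6}$$

This is Snell's law for the refractive index $e^{W}$. (A related minimal principle is known for filaments in anisotropic tissue [15].) The filament leaves the bead at the height $y_0=R\sin\phi_0$, and its radius of curvature is

$$\rho(\phi)=\frac{\alpha}{F(y)\cos\phi},\qquad W(y)=W(y_0)+\ln\frac{\cos\phi_0}{\cos\phi}.\tag{7}$$

For exponential repulsion this is explicit: $1/\rho=p\cos\phi\,[W(y_0)+\ln(\cos\phi_0/\cos\phi)]$. The exact shape is

$$X+iY=Re^{i\Phi_0}+\int_\phi^{\phi_0}\rho(\phi')\,e^{i(\phi'-\psi)}\,d\phi' ,\qquad \psi\le\phi\le\phi_0 .\tag{8}$$

At $\phi=\psi$ the left side equals $\Delta/2+ih$. The real part of this equation determines $\phi_0$, and the imaginary part gives $h$ and hence $d_{ss}$.

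The solution has the following properties.

**(i) Existence.** A stationary filament exists for every $R>0$ and every $\Delta>2R$.

**(ii) Uniqueness.** It is unique for all $\Delta$ if

$$R\,F(R\sin\phi)\cos\phi\,\tan(\phi-\psi)<\alpha\qquad\text{for }\psi<\phi<\pi/2 .\tag{9}$$

A sufficient condition is $yF(y)<\alpha(1+\sin\psi)/(1-\sin\psi)$ for $y\le R$. For a triangle with exponential repulsion, Eq. (9) thus holds for all $R$ if $A/(\alpha p)<3e\approx8.15$. The constant in Eq. (9) is sharp. If the inequality is reversed at some angle and $F$ is flat over the heights reached, there are bead distances with at least three stationary filaments.

The remaining three properties assume Eq. (9).

**(iii) Anchor-size effect.** The bulge $h$ and the contact angle $\phi_0$ decrease strictly with $R$ and increase strictly with $\Delta$. For $\Delta\to\infty$, the angle saturates at the unique root $\phi_\infty\in(\psi,\pi/2)$ of

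$$\cos\phi_\infty=\cos\psi\;e^{-W(R\sin\phi_\infty)} .\tag{10}$$

**(iv) Stability.** Take any smooth initial half segment in $y>0$ that meets the bead and the midline at right angles and has $0\le\phi<\pi/2$. Its evolution under Eq. (2) exists for all times and converges to the filament (8). The initial curve need not be convex or close to equilibrium.

**(v) Persistence.** For any fixed $\mu$ and all sufficiently small $\epsilon>0$, Eq. (2) with $k'(0)=\mu k(0)$ has a convex stationary solution. Its position and tangent differ from Eq. (8) by $O(\epsilon)$.

Property (iii) accounts for the central observation of Ref. [12], and for the reported saturation of the contact angle, without any rigidity. Larger beads hold the two filament ends farther apart, where they repel each other less.

Equation (6) also decides whether small anchors lead to the smooth, kink-free pinning discussed in Ref. [12]. That state corresponds to $\phi_0=\pi/2$. It is approached for $R\to0$ if and only if $W(0)=\infty$. For exponential repulsion, $\cos\phi_0>e^{-A/(\alpha p)}\cos\psi$, so a corner survives however small the bead is.

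For weak repulsion, the bulge can be given for arbitrary rigidity. To first order in $F$, and outside the exceptional case $\mu=-q\tanh qL$,

$$h=\frac{\cos\psi}{\alpha}\int_R^{\Delta/2}G(r)\,F(r\sin\psi)\,dr .\tag{11}$$

The weight solves $G-G''/q^2=r$ with $G'(R)=\mu G(R)$ and $G'(\Delta/2)=0$. For $\epsilon=0$ it is simply $G=r$.

We finally return to the measurement of $\epsilon$. The hyperbolic cosine law in Ref. [12] follows from replacing the arclength by the coordinate along the side. The constant $q$ enters the shape only at fourth order, and the replacement causes an error at that same order. For a smooth symmetric curve, matching the fourth-order term gives

$$q_{\rm fit}^2=\frac{k''_m}{k_m}+3k_m^2 .\tag{12}$$

Only the first term is the intended signal $\alpha/\epsilon$. A circular arc of radius $\rho$ has no such signal, yet it yields an apparent rigidity $\epsilon_{\rm arc}=\alpha\rho^2/3$.

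Table I evaluates this effect for the nine experiments of Ref. [12]. As in that paper, we take the half width to be $a=\Delta/2-R$. We read the tabulated angle as $\Phi_0$, which is its definition in their main text, and set $\rho=a/\sin\Phi_0$. The mean and standard deviation are

$$\epsilon_{\rm arc}=(1.2\pm0.6)\times10^{-6}\ \text{cm}^4/\text{s},$$

compared with the reported $(1.0\pm0.7)\times10^{-6}$ cm$^4$/s.

A second test needs no expansion. On each fitted curve, the true curvature at the bead divided by that at the midpoint is

$$\Gamma=\cosh(qa)\cos^3\Phi_0 .$$

The balance of tension and rigidity used for the measurement requires $\Gamma>1$ for every $\epsilon>0$. For the reported mean rigidity, it requires a geometric mean of at least 1.6. Four of the nine fits have $\Gamma<1$, and the geometric mean is 1.0 (the mean of $\ln\Gamma$ is $0.00$ with standard error $0.15$).

Values of $\Gamma$ on both sides of one are natural for Eq. (7). With exponential repulsion,

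$$\Gamma=e^{p\,\delta y}\,\frac{\cos\phi_0}{\cos\psi},\qquad W(y_0)\left(1-e^{-p\,\delta y}\right)=\ln\frac{\cos\psi}{\cos\phi_0},\tag{13}$$

where $\delta y=y_m-y_0$. On the fitted curves, $\delta y=a\sin\psi+q^{-1}\cos\psi\tan\Phi_0\tanh(qa/2)$. All nine experiments then give a positive decay constant, $p=(4.0\pm2.0)$ cm$^{-1}$, and amplitudes within the uniqueness range.

These estimates of the repulsion are only indicative. The tabulated angles scatter strongly and may not resolve the right-angle contact. Combined with that contact, they would give $h=1.1$–$1.4$ mm at $\Delta=7$ mm, whereas the published fit to $d_{ss}$ gives $0.1$–$0.7$ mm. We have not refitted the raw filament coordinates.

## CONCLUSIONS

Tension, repulsion, and right-angle contact are sufficient to produce the anchor-size effect. They determine the filament exactly, and under condition (9) they select a unique, attracting shape whose bulge decreases with the anchor radius. The published fits provide no evidence for a rigidity of the reported size, because the geometry of a circular arc produces an equally large value.

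Rigidity can still be measured, but not from one stationary shape unless $F$ is known. For a single filament, a change of $\epsilon$ in Eq. (2) can be absorbed into $F$. Two filaments with different $R$ or $\Delta$ remove this ambiguity. At equal heights $y$ they satisfy

$$\alpha\left(\frac{k_1}{\cos\phi_1}-\frac{k_2}{\cos\phi_2}\right)=\epsilon\left(\frac{k_1''}{\cos\phi_1}-\frac{k_2''}{\cos\phi_2}\right),$$

whatever the function $F$. If $\epsilon=0$, the graphs of $\ln\cos\phi$ against $y$ for all pinned loops must coincide up to vertical shifts.

Equation (3) is exact for the reaction-diffusion system. Properties (i)–(v) concern symmetric, planar filaments in a kinematic model whose repulsion law remains phenomenological. Deriving that law from the kinetics, and describing the unpinning from irregular triangles [12], are natural next steps.

**TABLE I.** The first four columns are from Ref. [12]. The others follow from $\epsilon_{\rm arc}=\alpha a^2/(3\sin^2\Phi_0)$, the definition of $\Gamma$, and Eq. (13). Rigidities are in units of $10^{-6}$ cm$^4$/s.

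| $R$ (mm) | $\Delta$ (mm) | $\Phi_0$ (deg) | $\epsilon$ | $\epsilon_{\rm arc}$ | $\Gamma$ | $p$ (cm$^{-1}$) | $A/(\alpha p)$ |
|---|---|---|---|---|---|---|---|
| 0.75 | 7 | 33 | 0.37 | 1.19 | 1.66 | 5.7 | 1.4 |
| 1 | 7 | 32 | 0.36 | 1.04 | 1.51 | 5.7 | 1.6 |
| 1.5 | 7 | 33 | 0.36 | 0.63 | 1.11 | 5.0 | 2.4 |
| 2 | 7 | 23 | 1.29 | 0.69 | 0.88 | 2.3 | 2.5 |
| 1 | 5 | 18 | 1.92 | 1.10 | 0.93 | 2.0 | 1.7 |
| 1 | 6 | 34 | 0.21 | 0.60 | 1.51 | 7.4 | 2.0 |
| 1 | 8 | 28 | 1.14 | 1.91 | 1.11 | 2.8 | 1.4 |
| 1 | 10 | 55 | 1.14 | 1.11 | 0.41 | 3.4 | 4.3 |
| 1 | 12 | 45 | 2.24 | 2.33 | 0.67 | 1.8 | 2.6 |

## REFERENCES

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] J. M. Davidenko, A. V. Pertsov, R. Salomonsz, W. Baxter, and J. Jalife, Nature **355**, 349 (1992).

[3] J. P. Keener, Physica D **31**, 269 (1988).

[4] V. N. Biktashev, A. V. Holden, and H. Zhang, Phil. Trans. R. Soc. A **347**, 611 (1994).

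[5] H. Dierckx, H. Verschelde, Ö. Selsil, and V. N. Biktashev, Phys. Rev. Lett. **109**, 174102 (2012); arXiv:1205.5243, Appendix A.2.

[6] H. Dierckx and H. Verschelde, Phys. Rev. E **88**, 062907 (2013).

[7] A. M. Pertsov, M. Wellner, M. Vinson, and J. Jalife, Phys. Rev. Lett. **84**, 2738 (2000).

[8] Z. A. Jiménez and O. Steinbock, EPL **91**, 50002 (2010).

[9] D. Mahanta, S. Dutta, and O. Steinbock, Phys. Rev. E **95**, 032204 (2017).

[10] Z. A. Jiménez and O. Steinbock, Phys. Rev. Lett. **109**, 098301 (2012).

[11] M.-A. Bray and J. P. Wikswo, Phys. Rev. Lett. **90**, 238303 (2003).

[12] E. Nakouzi, Z. A. Jiménez, V. N. Biktashev, and O. Steinbock, Phys. Rev. E **89**, 042902 (2014); arXiv:1401.3361.

[13] E. Meron, Phys. Rep. **218**, 1 (1992).

[14] A. Stahl, Calc. Var. Partial Differ. Equ. **4**, 421 (1996).

[15] M. Wellner, O. Berenfeld, J. Jalife, and A. M. Pertsov, Proc. Natl. Acad. Sci. USA **99**, 8015 (2002).

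[16] O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, 1968); G. M. Lieberman, *Second Order Parabolic Differential Equations* (World Scientific, 1996).

---

# Supplemental Material

Throughout, $\ell=\sqrt{\epsilon/\alpha}=1/q$ and $f=F(y)\cos\phi/\alpha$. Stationary solutions of Eq. (2) obey

$$k-\ell^2k''=f .\tag{S1}$$

**Boundary condition (3).** Write $\mathbf u=\mathbf w(r,\theta,t)$, where $r$ is the distance from the bead center. The variable $\theta\in\mathbb R^2$ denotes geodesic normal coordinates on the unit sphere, centered at the current end point. At that point, $M=\partial_\theta\mathbf w=RJ$ is invertible. The filament is a curve $\theta(r)$ with $\mathbf w(r,\theta(r))=\mathbf u_*$.

On $r=R$ we have $\mathbf w_r=0$ for all $\theta$ and $t$, and hence $\mathbf w_{r\theta}=\mathbf w_{rt}=0$. Differentiating the filament condition three times at $r=R$ gives

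$$\theta'=0,\qquad M\theta''=-\mathbf w_{rr},\qquad M\theta'''=-\mathbf w_{rrr}.$$

All other terms contain $\theta'$ or $\mathbf w_{r\theta}$. The first relation is the right-angle condition.

Because every species obeys the no-flux condition, $\partial_r\mathbf g=0$ on the sphere. The radial derivative of the reaction-diffusion equation therefore yields $\partial_r\nabla^2\mathbf u=0$. We use $\nabla^2=\partial_r^2+(2/r)\partial_r+r^{-2}\Lambda$, where $\Lambda$ is the angular Laplacian, and find

$$0=\mathbf w_{rrr}+\frac2R\mathbf w_{rr}-\frac2{R^3}\Lambda\mathbf w=\mathbf w_{rrr}+\frac4R\mathbf w_{rr}-\frac2R\nabla^2\mathbf u .$$

At the end point, $\mathbf w_t=-J\mathbf V$ and so $\nabla^2\mathbf u=-D^{-1}(J\mathbf V+\mathbf g)$. It follows that

$$R^2\theta'''+4R\,\theta''=2J^{-1}D^{-1}(J\mathbf V+\mathbf g).$$

The filament is $r\,\mathbf n(\theta(r))$ with a unit vector $\mathbf n$, and $s=r-R+O((r-R)^3)$. Hence $\boldsymbol\kappa=R\theta''$ and $(\partial_s\boldsymbol\kappa)_\perp=3\theta''+R\theta'''$ at the surface. This proves Eq. (3).

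For scalar $D$ and $\mathbf g=0$, the right side of Eq. (3) is $2\mathbf V/D$. Its average over a period vanishes.

**Bound (5).** Let $k\ge0$, $k\not\equiv0$, and $\phi_0\le\pi/2$, so that $f\ge0$. Define $\nu>1/R$ by $\nu\tanh\nu L=1/R$. The function $\chi=\cosh\nu(L-s)$ satisfies the same two boundary conditions as $k$. Multiplying Eq. (S1) by $\chi$ and integrating by parts gives

$$(1-\ell^2\nu^2)\int_0^Lk\chi\,ds=\int_0^Lf\chi\,ds\ge0 .$$

Thus $\ell\le1/\nu<R$.

**The conditions of Ref. [12].** If $k(0)=k'(0)=0$, Eq. (S1) gives

$$k'(s)=-q^2\int_0^s\cosh[q(s-s')]\,f(s')\,ds' .$$

For $f>0$ this is strictly negative, so $k'(L)=0$ is impossible. The apparent solution in Ref. [12] results from dropping a term with decay rate $p\sin\phi_0$ while keeping one with rate $q$. By the relation $p\sin\phi_0=q\tanh qL$ derived there, the dropped term is the more slowly decaying one.

For $\Delta\to\infty$, their formula gives $h\to[1/p-\pi/(6q)](1+qR)$. For their fitted $p$ and $q$, this increases with $R$.

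**Exact shape and property (i).** Let $\epsilon=0$, so that $k=f$. Then

$$\frac{d}{ds}\left(e^W\cos\phi\right)=e^W(k-f)\sin\phi=0 ,$$

which is Eq. (6). Since $\cos\phi_m=\cos\psi>0$, we have $\cos\phi>0$ and $k>0$ everywhere. The angle thus decreases from some $\phi_0\in(\psi,\pi/2)$ to $\psi$ and can serve as the parameter. With $|ds|=\rho\,|d\phi|$ we obtain Eqs. (7) and (8).

The angle $\psi$ is reached at finite height exactly if

$$W(y_m)=W(R\sin\phi_0)-\ln(\cos\psi/\cos\phi_0)$$

is positive. This expression decreases strictly with $\phi_0$. It is positive at $\psi$ and tends to $-\infty$ at $\pi/2$. The admissible range is therefore $\psi<\phi_0<\phi_\infty$, with $\phi_\infty$ given by Eq. (10).

On this range, Eq. (8) defines a smooth function $\Delta(\phi_0,R)$. For $\phi_0\to\psi$ it tends to $2R$. For $\phi_0\to\phi_\infty$ we have $y_m\to\infty$, so the length diverges. Since $\cos\Phi\ge\sin\psi>0$, this implies $\Delta\to\infty$. Every $\Delta>2R$ is therefore attained.

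**Properties (ii) and (iii).** Put $\lambda=W(y_0)+\ln\cos\phi_0$, so that $W(y)=\lambda-\ln\cos\phi$. At fixed $\phi$, raising $\lambda$ lowers $y$ and does not lower $F$. Hence $\partial_\lambda\rho\le0$, and the integrals

$$B_c=-\int_\psi^{\phi_0}\partial_\lambda\rho\,\cos\Phi\,d\phi,\qquad B_s=-\int_\psi^{\phi_0}\partial_\lambda\rho\,\sin\Phi\,d\phi$$

satisfy $0\le B_s\le B_c\tan\Phi_0$. Differentiating Eq. (8) at $\phi=\psi$ gives

$$\tfrac12d\Delta=\cos\Phi_0\,dR+(\rho_0\cos\Phi_0-R\sin\Phi_0)\,d\phi_0-B_c\,d\lambda,\tag{S2}$$

$$dh=\sin\Phi_0\,dR+(\rho_0\sin\Phi_0+R\cos\Phi_0)\,d\phi_0-B_s\,d\lambda.\tag{S3}$$

Both $\partial\lambda/\partial R$ and $\partial\lambda/\partial\phi_0$ are negative, and condition (9) states that $\rho_0>R\tan\Phi_0$. Equation (S2) then shows that $\partial\Delta/\partial\phi_0>0$ and $\partial\Delta/\partial R>0$.

The first inequality proves uniqueness. It also shows that $\phi_0$ increases with $\Delta$ toward $\phi_\infty$, and Eq. (S3) shows that $h$ increases as well. Together, the two inequalities give $d\phi_0/dR<0$ at fixed $\Delta$.

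To find $dh/dR$, set $d\Delta=0$ and subtract $\tan\Phi_0$ times Eq. (S2) from Eq. (S3). We have $y_m=\frac12\Delta\sin\psi+h\cos\psi$ and $W(y_m)=\lambda-\ln\cos\psi$, so $d\lambda=-\alpha^{-1}F(y_m)\cos\psi\,dh$. The result is

$$\left[1+\frac{F(y_m)\cos\psi}{\alpha}\,(B_c\tan\Phi_0-B_s)\right]dh=\frac{R}{\cos\Phi_0}\,d\phi_0 .$$

The bracket is at least one, and so $dh/dR<0$.

The sufficient condition in (ii) follows from

$$\frac{\tan(\phi-\psi)}{\tan\phi}=\frac{\sin(2\phi-\psi)-\sin\psi}{\sin(2\phi-\psi)+\sin\psi}\le\frac{1-\sin\psi}{1+\sin\psi}.$$

For exponential repulsion we also use $yAe^{-py}\le A/(ep)$.

For sharpness, suppose that Eq. (9) is strictly reversed at some $\phi_0$ and that $F$ is constant along the corresponding filament. Then $B_c=0$ and $\partial\Delta/\partial\phi_0<0$ there. The function $\Delta(\phi_0)$ initially rises from $2R$, has this descending part, and finally diverges. Some value above $2R$ is therefore attained at least three times.

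For the limit $R\to0$, use $\cos\phi_0=e^{W(y_m)-W(y_0)}\cos\psi$. If $W(0)$ is finite, the right side exceeds $e^{-W(0)}\cos\psi$. Otherwise it tends to zero, because $y_0\le R$ and $y_m\ge\frac12\Delta\sin\psi$.

**Property (iv).** For a graph $y(x,t)$, Eq. (2) with $\epsilon=0$ reads

$$y_t=\frac{\alpha\,y_{xx}}{1+y_x^2}+F(y).\tag{S4}$$

We first construct two barriers. The lower one is the ray $y=x\tan\psi_-$, with $0<\psi_-<\psi$ so small that it lies below the initial curve. It is normal to the bead, has $v>0$, and has $\phi<\psi$ at the midline.

The upper barrier is the stationary curve that leaves the bead normally at an angle $\phi_+$ close to $\pi/2$. By Eq. (6), $\cos\phi\le e^{W(R\sin\phi_+)}\cos\phi_+$ along it, and this bound tends to zero as $\phi_+\to\pi/2$. We can therefore choose it to start above the initial curve and to be steeper everywhere. In particular, it has $\phi>\psi$ at the midline.

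Next we fix the domain. Let $x=b_1(y)$ be the midline. Let $x=b_0(y)$ be the bead contour for $0\le y\le R\sin\phi_+$, continued as a smooth, concave, decreasing function. The convex function $b_1-b_0$ has its minimum at $y=R\sin\psi$. It is positive there because $\Delta>2R$.

The lines $x=(1-\xi)b_0(y)+\xi b_1(y)$, with $0\le\xi\le1$, have $dx/dy\le0$. They are thus transverse to every curve with $0\le y_x<\infty$. Writing the filament as $y=\eta(\xi,t)$ turns Eq. (S4) into a quasilinear parabolic equation on $[0,1]$, with boundary conditions of the form $\eta_\xi=H_{0,1}(\eta)$.

At a given point, $\eta_\xi$ increases with $y_x$. The two barriers are therefore a subsolution and a supersolution, and the comparison principle keeps the filament between them.

The slope $P=y_x$ obeys

$$P_t=\alpha\left(\frac{P_x}{1+P^2}\right)_x+F'(y)P ,\qquad F'\le0 .$$

It equals $\tan\psi$ at the midline and $y/x\in[\tan\psi_-,\tan\phi_+]$ at the bead. The maximum principle gives $0\le P\le\tan\phi_+$. Hence $\eta$ and $\eta_\xi$ remain in a compact set on which the equation is smooth and uniformly parabolic. Under such bounds, the classical solution exists for all times and is bounded in a Hölder space $C^{2,\gamma}$, uniformly for $t\ge1$ [16].

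Finally, consider the weighted length $E=\int e^{W(y)}ds$. The right-angle conditions remove the boundary terms from its derivative, and

$$\frac{dE}{dt}=\int e^W(k-f)\,v\,ds=-\frac1\alpha\int e^Wv^2\,ds .$$

The orbit is precompact in $C^2$, and $E$ is constant on its limit set. Every limit point is therefore stationary. By (ii) there is only one, so the filament converges to it in $C^2$.

**Property (v).** Let $\zeta$ be a small continuous function of $s/L\in[0,1]$. Solve the auxiliary system

$$\vartheta'=-f(y,\phi),\qquad (x,y)'=(\cos\phi,\sin\phi),\qquad \phi=\vartheta-\zeta ,$$

starting normally from the bead at the angle $\phi_0$. Choose $\phi_0$ and $L$ so that $\phi(L)=\psi$ and $X(L)=\Delta/2$.

At $\zeta=0$, the Jacobian of these two conditions has modulus $\frac12k_m\,\partial\Delta/\partial\phi_0>0$. The implicit function theorem gives a solution that depends Lipschitz continuously on $\zeta$ in a ball $\|\zeta\|_\infty\le\delta$. In this ball, $f$ is bounded above and bounded away from zero.

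With this $f$, solve Eq. (S1) subject to $k'(0)=\mu k(0)$ and $k'(L)=0$. The solution is

$$k=k_N+c\,\frac{\cosh[(L-s)/\ell]}{\cosh(L/\ell)},$$

where $k_N$ is the solution with $k_N'=0$ at both ends. The maximum principle gives $\min f\le k_N\le\max f$. The condition at the bead reads

$$-(c/\ell)\tanh(L/\ell)=\mu\,[k_N(0)+c],$$

so $c=O(\ell)$. For small $\ell$, it follows that $k>0$ and that $k$ and $\ell^2k''=k-f$ are uniformly bounded. By interpolation, so is $\ell k'$.

The map $\zeta\mapsto\ell^2k'$ is continuous. Its values are of size $O(\ell)$ and have a uniform Lipschitz constant. For small $\ell$ it maps the ball compactly into itself, and Schauder's theorem provides a fixed point. At the fixed point, $\phi'=-f-\ell^2k''=-k$. The curve is therefore a convex stationary solution of Eq. (2) with all boundary conditions satisfied.

Along this curve $df/ds$ is bounded. The function $j=k'$ obeys $j-\ell^2j''=df/ds$, with $j(0)=\mu k(0)$ and $j(L)=0$. The maximum principle bounds $j$ uniformly in $\ell$. Hence $\zeta=O(\ell^2)=O(\epsilon)$, and the Lipschitz dependence on $\zeta$ completes the proof.

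**Equations (11) and (12).** Let $\mathbf t$ and $\mathbf n$ be the tangent and the outward normal of the filament. The quantity $\mathbf r\cdot\mathbf n$ vanishes at the bead, equals $h$ at the midpoint, and has the derivative $k\,\mathbf r\cdot\mathbf t$. Therefore

$$h=\int_0^Lk\,\mathbf r\cdot\mathbf t\,ds$$

holds exactly. To first order in $F$, we may evaluate $\mathbf r\cdot\mathbf t=r$ and $f=F(r\sin\psi)\cos\psi/\alpha$ on the straight side. The functions $G$ and $k$ obey the same boundary conditions, so

$$\int Gf\,dr=\int k\,(G-\ell^2G'')\,dr=\int rk\,dr=h .$$

This is Eq. (11).

For Eq. (12), let $z=X-\Delta/2$. A smooth symmetric curve has

$$-Y_{zz}=k\,(1+Y_z^2)^{3/2}=k_m\left[1+\frac12\left(\frac{k_m''}{k_m}+3k_m^2\right)z^2+O(z^4)\right].$$

Comparison with $k_m\cosh(q_{\rm fit}z)$ gives Eq. (12). The same curvature formula, applied to the fitted hyperbolic cosine at $z=0$ and $z=-a$, gives the ratio $\Gamma$.

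The tension-rigidity balance implies $k''\ge q^2k$, with or without the term $k^3$ contained in Eq. (4) of Ref. [12]. Since $L\ge a$, it requires $\Gamma\ge\cosh qa$. For $q=3.74$ cm$^{-1}$, the geometric mean of this lower bound over Table I is 1.6.
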